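\documentclass[12pt,british]{article}

\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\St}{\mathbb S}
\newcommand{\rp}{\mathbb{R}P^2}
\newcommand{\quat}{\mathcal{Q}_8}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\ang}[1]{\langle #1\rangle}

\newtheoremstyle{plainsc}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{plainsc}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheoremstyle{remarksc}{}{}{}{}{\scshape}{.}{ }{}
\theoremstyle{remarksc}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Half-turns and the virtually cyclic subgroups of the pure braid groups of the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
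\emph{We give a short, elementary proof of the theorem of Gon\c{c}alves and Guaschi that for $n\geq 3$, the infinite virtually cyclic groups that embed in the pure braid group $P_n(\rp)$ are $\Z$, $\Z_2\times\Z$ and $\Z_4\ast_{\Z_2}\Z_4$. The proof uses a rotation of the projective plane through the angle $\pi$ to reduce the problem to one about words in a free product of groups of order $2$. It also yields the finite subgroups and the centralisers of the elements of order $4$.}
\end{abstract}

\section{Introduction}

Artin's braid groups~\cite{A} are fundamental groups of configuration spaces of the plane~\cite{FoN}, and in this form they make sense for any surface. Given a space $M$, let
\[
F_n(M)=\{(c_1,\ldots,c_n)\in M^n \mid c_i\neq c_j \text{ whenever } i\neq j\}.
\]
For a connected surface $M$, the \emph{pure braid group} $P_n(M)$ is $\pi_1(F_n(M))$, and the $n$ coordinates of a loop are its \emph{strings}. We abbreviate $F_n(\rp)$ and $P_n(\rp)$ to $F_n$ and $P_n$. Van Buskirk~\cite{vB} showed that $P_2$ is the quaternion group $\quat$ and that $P_n$ is infinite for $n\geq 3$.

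A group is \emph{virtually cyclic} if some cyclic subgroup has finite index in it. Prompted by a question in algebraic $K$-theory, Gon\c{c}alves and Guaschi~\cite{GG2} found all such subgroups of $P_n$. The finite ones are as follows.

\begin{prop}[\cite{GG2}]\label{prop:finite}
Let $n\geq 2$. A finite group embeds in $P_n$ if and only if it embeds in:
\begin{enumerate}[(a)]
\item $\quat$, when $n=2$ or $3$.
\item $\Z_4$, when $n\geq 4$.
\end{enumerate}
\end{prop}

Their main theorem deals with the infinite ones.

\begin{thm}[{\cite[Theorem~2]{GG2}}]\label{th:main}
Let $n\geq 3$. An infinite virtually cyclic group embeds in $P_n$ if and only if it is isomorphic to $\Z$, $\Z_2\times\Z$ or $\Z_4\ast_{\Z_2}\Z_4$.
\end{thm}

The difficulty lies in excluding $\Z_4\times\Z$, which amounts to the next statement.

\begin{prop}[{\cite[Corollary~4]{GG2}}]\label{prop:cent}
If $n\geq 2$, every element of order $4$ of $P_n$ generates its own centraliser.
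\end{prop}

The purpose of this note is to give a simpler proof of these results. The proof in~\cite{GG2} starts from Murasugi's classification of the torsion of the full braid group~\cite{M}, and extracts from it two standard pure braids of order $4$. Their action on the free kernel of $P_{n+1}\to P_n$ is computed from Van Buskirk's presentation, and is shown to fix only the identity. The case $n=3$ needs its own argument. That argument relied on an erroneous count of conjugacy classes~\cite[Remark~10]{GG4}, and has recently been corrected in~\cite{GG5}. We know of no other earlier proof that covers all $n$.

We keep the outline of~\cite{GG2}: finite subgroups inject into $P_2$, centralisers are studied by forgetting one string at a time, and Wall's structure theorem finishes the proof. What changes is the inductive step. Rotating a configuration of collinear points of $\rp$ through the angle $\pi$ produces a pure braid of order $4$, which we call a half-turn. Lemma~\ref{lem:key} says that when a string is added, the preimage of the cyclic group generated by this braid is, modulo the full twist, a free product of groups of order $2$ whose generators are again half-turns. A single induction, starting at $n=2$, then identifies the elements of order $4$ and their centralisers together. Murasugi's theorem, presentations of braid groups and the special treatment of $n=3$ are no longer needed. Apart from textbook topology and the normal form in a free product, we use only the Fadell--Neuwirth fibration and Wall's theorem, both of which are also used in~\cite{GG2}.

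Obtaining torsion from rotations of symmetric configurations is a standard idea; see~\cite[Section~3.2]{GG3} for $\rp$. The closest precedent for Lemma~\ref{lem:key} that we know is the decomposition $P_3\cong\Z_4\ast_{\Z_2}\quat$, which Guaschi and Juan-Pineda~\cite{GJ} derive from an action of $\quat$ on a wedge of two circles.

In Section~\ref{sec:finite}, we reprove the few known facts about $P_n$ that we need, and deduce Proposition~\ref{prop:finite}. Section~\ref{sec:four} contains the main argument and the proof of Proposition~\ref{prop:cent}. Theorem~\ref{th:main} follows in Section~\ref{sec:vc}.

\section{Finite subgroups of $P_n(\rp)$}\label{sec:finite}

Paths are composed from left to right. A string is \emph{essential} if it is not null-homotopic in $\rp$, and $\varepsilon_i\colon P_n\to\pi_1(\rp)=\Z_2$ denotes the class of the $i$th string.

We first recall the well-known geometric description of $P_2$. Identify $\R^3$ with the span of the quaternions $\qi,\qj,\qk$, on which the unit quaternions $\St^3$ act by conjugation as rotations. For unit vectors $u$ and $v$, the formula
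\[
([u],[v])\longmapsto \bigl([u],[v-s(u\cdot v)u]\bigr),\qquad 0\leq s\leq 1,
\]
defines a deformation retraction of $F_2$ onto the space of pairs of orthogonal lines. The group $\St^3$ acts transitively on this space, and the stabiliser of $([\qi],[\qj])$ is $\quat=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$. Hence
\[
F_2\simeq \St^3/\quat,\qquad P_2\cong\quat,\qquad \pi_2(F_2)=0.
\]
For $q\in\quat$, the braids $\pm q$ are obtained by applying to $([\qi],[\qj])$ paths in $\St^3$ from $1$ to $\pm q$. Their first string is thus essential exactly when $q\qi q^{-1}=-\qi$, and their second exactly when $q\qj q^{-1}=-\qj$. This gives:
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
q & \pm1 & \pm\qi & \pm\qj & \pm\qk\\ \hline
(\varepsilon_1(q),\varepsilon_2(q)) & (0,0) & (0,1) & (1,0) & (1,1)
\end{array}
\end{equation}

Let $r_t$ be the rotation through the angle $\pi t$ about the $\qk$-axis, that is, conjugation by $e^{\pi t\qk/2}$. It acts on $\rp$, and so on $F_n$. If $c$ is the base point of $F_n$, the \emph{full twist} $\Delta\in P_n$ is the class of the loop $t\mapsto r_{2t}(c)$, $0\leq t\leq 1$. When $n=2$, it is the element $-1$ of $\quat$.

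Parts (a)--(c) of the following lemma may be found in~\cite{vB,GG1}.

\begin{lem}\label{lem:basic}
Let $n\geq 2$.
\begin{enumerate}[(a)]
\item Forgetting the last string gives an exact sequence with free kernel:
\[
1\longrightarrow\pi_1(\rp\setminus\{c_1,\ldots,c_n\})\longrightarrow P_{n+1}\overset{p}{\longrightarrow}P_n\longrightarrow 1.
\]
\item For $i\neq j$, the homomorphism $P_n\to P_2$ that keeps only the $i$th and $j$th strings is injective on every finite subgroup.
\item The full twist is central, and is the only element of $P_n$ of order $2$.
\item An element of $P_n$ of order $4$ has at most one inessential string.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By~\cite{FaN}, the map $F_{n+1}\to F_n$ that forgets the last point is a locally trivial fibration with fibre $\rp\setminus\{c_1,\ldots,c_n\}$. This fibre has the homotopy type of a connected graph. Starting from $\pi_2(F_2)=0$, the homotopy exact sequence shows inductively that $\pi_2(F_n)=0$, and then gives the stated sequence.

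(b) After renumbering the strings, (a) shows that the kernel is an iterated extension of free groups. It is therefore torsion free.

(c) For any loop $\gamma$, the map of the torus $(s,t)\mapsto r_{2t}(\gamma(s))$ shows that $\Delta$ commutes with $\gamma$. We have $\Delta^2=1$ because $\pi_1(SO(3))=\Z_2$, and $\Delta\neq1$ because its image in $P_2$ is $-1$. If $x$ has order $2$, its image in $P_2$ is also $-1$, by (b). Then $x\Delta$ has finite order and trivial image, so $x=\Delta$ by (b).

(d) If two strings were inessential, keeping only those two would send the element to $\pm1$ by~\eqref{eq:table}, contrary to (b).
\end{proof}

The involution $r=r_1$ of $\rp$ fixes the point $o=[\qk]$, as well as each point of the projective line $L$ through $[\qi]$ and $[\qj]$. So if all the points of a configuration $c\in F_n$ lie in $L\cup\{o\}$, then
\[
h_c\colon t\longmapsto r_t(c),\qquad 0\leq t\leq 1,
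\]
is a loop. We call its class the \emph{half-turn} at $c$. Since $h_c^2=\Delta$, it has order $4$ whenever $n\geq2$. The half-turn at $([\qi],[\qj])$ is one of $\pm\qk$.

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Every finite subgroup of $P_n$ embeds in $\quat$ by Lemma~\ref{lem:basic}(b), every proper subgroup of $\quat$ embeds in $\Z_4$, and a half-turn generates a copy of $\Z_4$. It remains to decide when $P_n$ has a subgroup $H\cong\quat$.

Such an $H$ maps isomorphically onto $P_2$ whichever two strings are kept. By~\eqref{eq:table}, the restrictions of $\varepsilon_1,\ldots,\varepsilon_n$ to $H$ are then non-zero and pairwise distinct. There are only three non-zero homomorphisms $\quat\to\Z_2$, so $n\leq 3$. Conversely, $P_2\cong\quat$, and adjoining to two lines of $\R^3$ their common perpendicular defines a section of $F_3\to F_2$, so $\quat$ embeds in $P_3$.
\end{proof}

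\section{The elements of order $4$ of $P_n(\rp)$}\label{sec:four}

In this section, we prove Proposition~\ref{prop:cent}. The only algebra required is the following standard fact.

\begin{lem}\label{lem:words}
In the free product $\ang{s_0,\ldots,s_m\mid s_0^2,\ldots,s_m^2}$, every element of order $2$ is conjugate to some $s_j$ and generates its own centraliser.
\end{lem}

\begin{proof}
Each element is represented by a unique reduced word in the $s_j$, meaning one in which adjacent letters differ, and inversion reverses this word. An element of order $2$ is thus a non-empty reduced palindrome. Its length must be odd, so it is conjugate to its middle letter. Now let $w$ commute with $s_j$. Replacing $w$ by $ws_j$ if necessary, we may assume that its reduced word does not end in $s_j$. Then $ws_jw^{-1}$ is reduced as written and equals $s_j$, so $w=1$.
\end{proof}

Let $m\geq 2$ and $c\in F_m(L)$. The points of $c$ divide the circle $L$ into $m$ open arcs. Choose points $z_1,\ldots,z_m$, one in each arc, and put $z_0=o$. We base $F_m$ at $c$ and $F_{m+1}$ at $(c,o)$, and we set
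\[
E=p^{-1}(\ang{h_c})\subset P_{m+1}.
\]

\begin{lem}\label{lem:key}
There are elements $x_0,\ldots,x_m\in E$ such that:
\begin{enumerate}[(a)]
\item $p(x_j)=h_c$, and $x_j$ is freely homotopic to the half-turn at $(c,z_j)$.
\item $E/\ang{\Delta}$ is the free product of $m+1$ groups of order $2$, generated by the images of $x_0,\ldots,x_m$.
\end{enumerate}
\end{lem}

\begin{proof}
View $\rp$ as a round disc with antipodal boundary points identified, so that $o$ is the centre, $L$ is the image of the boundary, and $r$ is the symmetry about the centre. For $1\leq j\leq m$, let $\gamma_j$ be a radius from $o$ to $z_j$. The opposite radius $r(\gamma_j)$ also ends at $z_j$, and the loop
\[
a_j=r(\gamma_j)\,\gamma_j^{-1}
\]
runs once round the projective line through $o$ and $z_j$. These $m$ lines form a wedge of circles that cuts $\rp$ into $m$ open $2$-cells, each made of two opposite sectors. The points of $c$ alternate with the $z_j$ along $L$, so each cell contains exactly one point of $c$. Hence $S=\rp\setminus\{c_1,\ldots,c_m\}$ deformation retracts onto the wedge. We identify $S$ with the fibre of $F_{m+1}\to F_m$ over $c$. By Lemma~\ref{lem:basic}(a), $a_1,\ldots,a_m$ is then a free basis of $\ker p$.

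Put $h=h_{(c,o)}$, $x_0=h$, and $x_j=ha_j$ for $1\leq j\leq m$. All of these project to $h_c$. The square $(s,t)\mapsto r_t(c,\gamma_j(s))$ in $F_{m+1}$ shows that the paths $h\,r(\gamma_j)$ and $\gamma_j\,h_{(c,z_j)}$ are homotopic relative to their endpoints. Thus
\[
x_j=h\,r(\gamma_j)\,\gamma_j^{-1}=\gamma_j\,h_{(c,z_j)}\,\gamma_j^{-1},
\]
which proves (a).

In particular, $x_j$ has order $4$, so $(ha_j)^2=\Delta=h^2$ by Lemma~\ref{lem:basic}(c). Equivalently,
\begin{equation}\label{eq:invert}
h^{-1}a_jh=a_j^{-1}.
\end{equation}
Since $p$ maps $\ang{h}$ isomorphically onto $\ang{h_c}$, the group $E$ is the semi-direct product $\ker p\rtimes\ang{h}$, with action given by~\eqref{eq:invert}. Therefore
\begin{align*}
E/\ang{\Delta}&=\ang{h,a_1,\ldots,a_m\mid h^2,(ha_1)^2,\ldots,(ha_m)^2}\\
&=\ang{x_0,\ldots,x_m\mid x_0^2,\ldots,x_m^2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cent}]
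We show by induction on $n\geq 2$ that every $x\in P_n$ of order $4$ has the following two properties.
\begin{enumerate}[(i)]
\item The centraliser of $x$ is $\ang{x}$.
\item If all the strings of $x$ are essential, then $x$ is freely homotopic to $h_c$ for some $c\in F_n(L)$.
\end{enumerate}
Neither property is affected by moving the base point or by renumbering the strings.

For $n=2$, (i) is a property of $\quat$. In (ii), we have $x=\pm\qk$ by~\eqref{eq:table}. These two elements are conjugate, and one of them is the half-turn at $([\qi],[\qj])$.

Now let $n=m+1\geq 3$. By Lemma~\ref{lem:basic}(d), we may renumber the strings so that the first $m$ are essential. Then $p(x)$ has only essential strings, and it has order $4$ because $\ker p$ is torsion free. By (ii) for $m$ strings, moving the base point of $F_m$ along a suitable path turns $p(x)$ into $h_c$, where $c\in F_m(L)$. Lift this path to $F_{m+1}$, and continue it within the connected fibre to $(c,o)$. After moving the base point along the resulting path, we are in the setting of Lemma~\ref{lem:key}, with $p(x)=h_c$. So $x\in E$, and since $x^2=\Delta$, its image $\bar x$ in the free product $E/\ang{\Delta}$ has order $2$.

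Suppose that $g\in P_n$ commutes with $x$. Then $p(g)\in\ang{h_c}$ by (i) for $m$ strings, so $g\in E$. By Lemma~\ref{lem:words}, the image of $g$ in $E/\ang{\Delta}$ lies in $\ang{\bar x}$. Hence $g\in\ang{x,\Delta}=\ang{x}$, which proves (i).

Lemma~\ref{lem:words} also shows that $x$ is conjugate in $E$ to $x_j$ or to $x_j\Delta$ for some $j$. The second case cannot occur, since $x$ and $x_j\Delta$ have different images in the Abelian group $\ang{h_c}$. So $x$ is freely homotopic to the half-turn at $(c,z_j)$. If the last string of $x$ is essential then $j\neq 0$, because the last string of the half-turn at $(c,o)$ is constant. In that case $(c,z_j)\in F_n(L)$, which proves (ii).
\end{proof}

\section{Virtually cyclic subgroups of $P_n(\rp)$}\label{sec:vc}

We use the following general theorem of Wall.

\begin{thm}[\cite{W,SW}]\label{th:wall}
An infinite virtually cyclic group $G$ has a finite normal subgroup $N$ such that either:
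\begin{enumerate}[(a)]
\item $G\cong N\rtimes\Z$, or
\item $G=G_1\ast_N G_2$, where $N$ has index $2$ in each of $G_1$ and $G_2$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $G\subset P_n$ be infinite and virtually cyclic, and let $N$ be as in Theorem~\ref{th:wall}. As $N$ is finite and normal, its centraliser in $G$ has finite index, and so is infinite. By Proposition~\ref{prop:cent}, $N$ has no element of order $4$. Hence $N\subset\ang{\Delta}$ by Lemma~\ref{lem:basic}(b) and (c). In case (a), it follows that $G$ is isomorphic to $\Z$ or $\Z_2\times\Z$. In case (b), both $G_1$ and $G_2$ have even order, so both contain $\Delta$, and $N=G_1\cap G_2=\ang{\Delta}$. Each $G_i$ then has order $4$ and a single element of order $2$, so it is cyclic. Thus $G\cong\Z_4\ast_{\Z_2}\Z_4$.

To realise the three groups, take $m=n-1\geq 2$, and let $h$ and $a=a_1$ be as in the proof of Lemma~\ref{lem:key}. Then $\ang{a}\cong\Z$ and $\ang{\Delta,a}\cong\Z_2\times\Z$. By~\eqref{eq:invert}, the subgroup $\ang{a,h}$ is the semi-direct product $\ang{a}\rtimes\ang{h}$. Putting $x_0=h$ and $x_1=ha$, we obtain
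\begin{align*}
\ang{a,h}&=\ang{a,h\mid h^4=1,\ h^{-1}ah=a^{-1}}\\
&=\ang{x_0,x_1\mid x_0^4=1,\ x_0^2=x_1^2}\cong\Z_4\ast_{\Z_2}\Z_4.\qedhere
\end{align*}
\end{proof}

\begin{rem}
The induction of Section~\ref{sec:four} also counts the conjugacy classes of elements of order $4$. An element of $P_{m+1}$ that conjugates $x_i$ to $x_j$ projects to the centraliser of $h_c$, so it lies in $E$, and then $i=j$ by Lemma~\ref{lem:key}(b). Above each such class of $P_m$ with only essential strings, there are therefore $m$ classes with only essential strings and one class whose last string is inessential. So for $n\geq 3$, $P_n$ has $(n-1)!$ classes with only essential strings, and $(n-2)!$ classes for each of the $n$ choices of an inessential string. The total, $(2n-1)(n-2)!$, agrees with the number found in~\cite{GG4}.
\end{rem}

\end{document}
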